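\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dU}{\dot{\mathcal{U}}}
\newcommand{\dV}{\dot{\mathcal{V}}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\title[On the distance between homomorphisms]{On the distance between homomorphisms into measure algebras and convergent sequences in random extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodulin-Nadzieja and Sobota proved that the Stone space of a Boolean algebra $\bA$ has no non-trivial convergent sequences after forcing with the measure algebra $\bM_\kappa$ exactly when pointwise algebraic convergence of homomorphisms $\bA\to\bM_\kappa$ implies their uniform convergence. We give a short proof, valid for every measure algebra. It rests on the observation that two different ultrafilters on a finite Boolean algebra disagree on exactly half of its elements. By a related argument we show that the positive Grothendieck property implies both conditions, which answers a question of the same authors.
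\end{abstract}

\maketitle

\section{Introduction}

A natural way to study a compact space in a forcing extension is to translate its properties into statements about the ground model. One property for which such a translation is of interest is the absence of non-trivial convergent sequences. The reason is \textit{the Efimov problem}, which asks for an infinite compact Hausdorff space containing neither such a sequence nor a copy of $\beta\omega$. Dow and Fremlin \cite{DF} found spaces of this kind in the random model, by showing that random reals add no non-trivial convergent sequences to ground model compact F-spaces.

For random forcing and Stone spaces the translation was found by Borodulin-Nadzieja and Sobota \cite[Theorem 8.2]{BNS}. Let $\bA$ be a Boolean algebra, $\kappa$ an infinite cardinal, and $\bM_\kappa$ the measure algebra of $2^\kappa$. Their theorem says that $St(\bA)$ is forced by $\bM_\kappa$ to have no non-trivial convergent sequences exactly when all pointwise algebraically convergent sequences of homomorphisms $\bA\to\bM_\kappa$ converge uniformly. The purpose of this paper is to give a simpler proof of it (Theorem \ref{main}).

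The difficulty lies in showing that if two names for ultrafilters are forced to be different, then a \textit{single} element of $\bA$ distinguishes them on a condition of substantial measure. In \cite{BNS}, which contains the only proof known to us, this takes four steps. One proves a combinatorial statement about pairs of simple functions (Proposition 7.7 there) and extends it by approximation to measurable maps into $2^\omega$ (Lemma 7.8). One then transfers it to homomorphisms on countable algebras, using Stone duality and the regularity and normality of the Radon measure on $St(\bM_\kappa)$ (Proposition 7.9), and reduces the general case to the countable one (Theorem 7.6). The characterization is deduced with the help of the homogeneity of $\bM_\kappa$.

We replace all of this by one count. If $\varphi$ and $\psi$ are the homomorphisms given by names $\dU$ and $\dV$, then the map $A\mapsto\varphi(A)\triangle\psi(A)$ preserves symmetric differences. Averaging it over a finite subalgebra of $\bA$ yields
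\[d_{hom}(\varphi,\psi)\le\lambda\bv{\dU\ne\dV}\le2\,d_{hom}(\varphi,\psi),\]
where $d_{hom}$ is the uniform metric (Lemma \ref{half}). Each of the two inequalities gives one implication of the theorem. The argument takes place in the two Boolean algebras themselves and works for any measure algebra, homogeneous or not. It also raises the constant $1/4$ of \cite[Theorem 7.6]{BNS} to the optimal $1/2$ and turns \cite[Theorem 7.5]{BNS} into an equivalence (Corollary \ref{large}).

Averaging with unequal weights gives something more. In Theorem \ref{groth} we show that the two equivalent conditions hold whenever $\bA$ has the positive Grothendieck property. This answers \cite[Question 9.6]{BNS} and reproves the theorem of Dow and Fremlin for Stone spaces. For an extension of the latter in a different direction see Sobota and Zdomskyy \cite{SZ}, and for other uses of homomorphisms as names see Borodulin-Nadzieja and Cegie{\l}ka \cite{BNC}.

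\medskip

Section \ref{sec-ack} records the sources of the ideas we use and Section \ref{sec-not} fixes the notation. The complete proof of the characterization consists of Fact \ref{dictionary} and Lemma \ref{half} in Section \ref{sec-names} and of two paragraphs in Section \ref{sec-main}. Section \ref{sec-groth}, which is not needed for that proof, deals with the Grothendieck property. We close with a question.

\section{Acknowledgements}\label{sec-ack}

The correspondence between names and homomorphisms, Fact \ref{dictionary}, and the argument for the implication (1)$\implies$(2) of Theorem \ref{main} come from \cite{BNS}; we include the proofs. Our contribution to that theorem is the proof of the converse implication.

The count in Lemma \ref{half} is classical in finite combinatorics. It is the computation of the average weight of a binary linear code used for the Plotkin bound \cite{Plotkin}, and it is also Erd\H{o}s's proof that every graph has a cut containing at least half of the edges (see \cite[Chapter 2]{AS}). An average over cuts appears as well in the proof of \cite[Proposition 7.7]{BNS}; the saving here comes from averaging directly over elements of $\bA$. The resulting estimate is an analogue of Halmos's comparison of the metrics $\sup_E m(SE\triangle TE)$ and $m\{x\colon Sx\ne Tx\}$ on invertible measure preserving transformations \cite{Halmos}. The random selection in Lemma \ref{catch} follows the standard construction of small dominating sets \cite[Chapter 1]{AS}. In Section \ref{sec-groth} we claim no novelty for the plan of catching terms of a sequence in disjoint ground model sets and then separating those sets, cf.\ \cite{DF}.

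\section{Notations and terminology}\label{sec-not}

Throughout, $\bA$ is a Boolean algebra (with $0\ne1$) in the ground model $V$. Inside forcing statements its Stone space $St(\bA)$ is computed in the extension. A convergent sequence is \textit{non-trivial} if it is not eventually constant. In a Hausdorff space such a sequence has a subsequence whose terms differ from each other and from the limit.

\subsection{Measure algebras.}
By $(\bM,\lambda)$ we denote an arbitrary \textit{measure algebra}, that is, a $\sigma$-complete Boolean algebra with a strictly positive $\sigma$-additive probability measure. The main example is $\bM_\kappa$. The algebra $\bM$ is ccc and complete. By the ccc, the supremum of a non-empty upward directed set $Q\subseteq\bM$ is the supremum of a non-decreasing sequence from $Q$, so
\begin{equation}\label{directed}
\lambda\big(\bigvee Q\big)=\sup_{q\in Q}\lambda(q).
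\end{equation}

\subsection{Convergence of homomorphisms.}
We write $\cH(\bA,\bM)$ for the set of Boolean homomorphisms $\bA\to\bM$ and put
\[d_{hom}(\varphi,\psi)=\sup_{A\in\bA}\lambda\big(\varphi(A)\triangle\psi(A)\big).\]
A sequence $(\varphi_n)$ in $\cH(\bA,\bM)$ converges to $\varphi\in\cH(\bA,\bM)$ \textit{uniformly} if $d_{hom}(\varphi_n,\varphi)\to0$, and \textit{pointwise algebraically} if
\[\bigvee_n\bigwedge_{m>n}\varphi_m(A)=\varphi(A)=\bigwedge_n\bigvee_{m>n}\varphi_m(A)\quad\text{for all }A\in\bA.\]
In the latter case $\sigma$-additivity gives $\lambda(\varphi_n(A)\triangle\varphi(A))\to0$ for each $A$. In particular, a sequence converging in both senses has the same limit in both.

\section{Homomorphisms as names for ultrafilters}\label{sec-names}

An $\bM$-name $\dU$ for an ultrafilter on $\bA$ defines the homomorphism
\[\varphi(A)=\bv{A\in\dU},\]
where $\bv{\cdot}$ is the Boolean value. Every $\varphi\in\cH(\bA,\bM)$ arises in this way, namely from a name for $\varphi^{-1}[G]$, where $G$ is the generic filter. \textbf{From now on} $\varphi$, $\varphi_n$ and $\psi$ correspond in this sense to $\dU$, $\dU_n$ and $\dV$, respectively.

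\subsection{Pointwise algebraic convergence}

This mode of convergence is translated by reading the definitions.

\begin{fact}[{\cite[Proposition 7.3]{BNS}}]\label{dictionary}
The sequence $(\varphi_n)$ converges pointwise algebraically to $\varphi$ if and only if\/ $\Vdash_\bM\dU_n\to\dU$.
\end{fact}

\begin{proof}
Ultrafilters $\cU_n$ converge to $\cU$ if and only if for each $A\in\bA$ the statements ``$A\in\cU_n$ for almost all $n$'', ``$A\in\cU$'' and ``$A\in\cU_n$ for infinitely many $n$'' are equivalent. For names, the Boolean values of these statements are the three terms in the definition of pointwise algebraic convergence. Statements are forced to be equivalent exactly when their Boolean values are equal.
\end{proof}

\subsection{Uniform convergence}

The next lemma is the key to the theorem.

\begin{lem}\label{half}
For all $\varphi,\psi\in\cH(\bA,\bM)$ we have
\[d_{hom}(\varphi,\psi)\le\lambda\bv{\dU\ne\dV}\le2\,d_{hom}(\varphi,\psi).\]
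\end{lem}

\begin{proof}
Put $D(A)=\varphi(A)\triangle\psi(A)$. Then $\bv{\dU\ne\dV}=\bigvee_{A\in\bA}D(A)$, which gives the first inequality.

Let $\bF$ be a finite subalgebra of $\bA$ and let $q_\bF=\bigvee_{A\in\bF}D(A)$. Consider an atom $r\le q_\bF$ of the finite algebra generated by $D[\bF]$ and pick $B\in\bF$ with $r\le D(B)$. Since $D(A\triangle B)=D(A)\triangle D(B)$, for each $A\in\bF$ the atom $r$ lies below exactly one of $D(A)$ and $D(A\triangle B)$. The pairs $\{A,A\triangle B\}$ partition $\bF$, so $r\le D(A)$ for exactly half of all $A\in\bF$. Summing over $r$, we get
\[\frac{\lambda(q_\bF)}{2}=\frac1{|\bF|}\sum_{A\in\bF}\lambda(D(A))\le d_{hom}(\varphi,\psi).\]
The elements $q_\bF$ form an upward directed set with supremum $\bv{\dU\ne\dV}$, so the second inequality follows from \eqref{directed}.
\end{proof}

Although we will not need it, we note that the lemma contains stronger forms of \cite[Theorems 7.5 and 7.6]{BNS}.

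\begin{cor}\label{large}\leavevmode
\begin{enumerate}
\item $(\varphi_n)$ converges uniformly to $\varphi$ if and only if $\lambda\bv{\dU_n=\dU}\to1$.
\item If\/ $\Vdash_\bM\dU\ne\dV$, then for every $\eps>0$ there is $C\in\bA$ such that $\lambda\bv{C\in\dU\triangle\dV}>1/2-\eps$.
\end{enumerate}
\end{cor}

\begin{rem}
The example of \cite[Corollary 7.11]{BNS} shows that $1/2$ is optimal for $\bM_\kappa$ and every infinite $\bA$. Fix $n\ge2$ ultrafilters on $\bA$ in $V$, and let a partition of unity into $n(n-1)$ conditions of equal measure decide which ordered pair of two different ones is $(\dU,\dV)$. If $C$ belongs to exactly $k$ of these ultrafilters, then
\[\lambda\bv{C\in\dU\triangle\dV}=\frac{2k(n-k)}{n(n-1)}\le\frac{n}{2(n-1)}.\]
\end{rem}

\section{Convergent sequences in random extensions}\label{sec-main}

We can now prove the characterization. For $\bM=\bM_\kappa$ it is \cite[Theorem 8.2]{BNS}.

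\begin{thm}\label{main}
For every Boolean algebra $\bA$ and every measure algebra $(\bM,\lambda)$ the following conditions are equivalent:
\begin{enumerate}
\item $\bM$ forces that $St(\bA)$ has no non-trivial convergent sequences;
\item each pointwise algebraically convergent sequence in $\cH(\bA,\bM)$ is uniformly convergent.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\implies$(2). Let $(\varphi_n)$ converge pointwise algebraically to $\varphi$. By Fact \ref{dictionary} and (1), it is forced that $\dU_n=\dU$ for almost all $n$. Thus the elements $q_n=\bv{\exists m\ge n\ \ \dU_m\ne\dU}$ decrease to $0$, and Lemma \ref{half} gives
\[d_{hom}(\varphi_n,\varphi)\le\lambda\bv{\dU_n\ne\dU}\le\lambda(q_n)\longrightarrow0.\]

(2)$\implies$(1). Let $p$ be the Boolean value of ``$St(\bA)$ has a non-trivial convergent sequence''. By the maximum principle, choose names $(\dU_n)$ and $\dU$ for a convergent sequence in $St(\bA)$ and its limit: a sequence with all terms different from the limit if there is one, and a constant sequence otherwise. Then $\bv{\dU_n\ne\dU}=p$ for every $n$. By Fact \ref{dictionary} and (2), $(\varphi_n)$ converges uniformly to $\varphi$, so Lemma \ref{half} gives
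\[\lambda(p)\le2\,d_{hom}(\varphi_n,\varphi)\longrightarrow0.\]
Hence $p=0$.
\end{proof}

\section{The Grothendieck property and the Efimov problem}\label{sec-groth}

By \textit{a measure on} $\bA$ we mean a finitely additive probability measure. We identify elements of $\bA$ with clopen subsets of $St(\bA)$, and measures on $\bA$ with their Radon extensions. Following Koszmider and Shelah \cite{KS}, we say that $\bA$ has \textit{the positive Grothendieck property} if weak* convergent sequences of non-negative Radon measures on $St(\bA)$ converge weakly. We use only the following immediate consequence: if a sequence of measures on $\bA$ converges on each clopen set, then it converges on each Borel set. The algebra $\bA$ has \textit{the interpolation property} if, whenever $X,Y\subseteq\bA$ are countable and all elements of $X$ lie below all elements of $Y$, some $C\in\bA$ lies between $X$ and $Y$. This is equivalent to $St(\bA)$ being an F-space.

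\begin{thm}\label{groth}
If $\bA$ has, in $V$, the positive Grothendieck property or the interpolation property, then both conditions of Theorem \ref{main} hold for every measure algebra.
\end{thm}

The case of the interpolation property is due to Dow and Fremlin \cite[Corollary 2.3]{DF}; see also \cite[Corollary 8.4]{BNS}. By a theorem of Seever \cite{Seever} it is contained in the other case, but the proof covers it directly. We first show that a sequence of distinct ultrafilters is very likely to visit some small element of $\bA$.

\begin{lem}\label{catch}
Assume that the ultrafilters $\dU_n$, $n\in\omega$, are forced to be pairwise different. For every measure $\mu\in V$ on $\bA$ and every $\eps\in(0,1)$ there is $A\in\bA$ such that
\[\mu(A)+\lambda\bv{\forall n\ \ A\notin\dU_n}<\eps.\]
\end{lem}

\begin{proof}
Let $\delta=\eps/3$ and take $N$ with $(1-\delta)^N<\delta$. For a finite subalgebra $\bF$ of $\bA$ let $s_\bF$ be the Boolean value of ``the sets $\dU_i\cap\bF$, $i<N$, are pairwise different''. The elements $s_\bF$ form an upward directed set with supremum $1$, so by \eqref{directed} we may fix $\bF$ with $\lambda(s_\bF)>1-\delta$. Note that $s_\bF$ is the disjoint join of the finitely many elements
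\[r=\bigwedge_{i<N}\bv{E_i\in\dU_i},\]
where $(E_i)_{i<N}$ runs over the one-to-one sequences of atoms of $\bF$.

Select each atom of $\bF$ independently with probability $\delta$ and let $A$ be the join of the selected atoms. The expected value of $\mu(A)$ is $\delta$. A given $r$ can meet $\bv{\forall n\ \ A\notin\dU_n}$ only if none of its atoms $E_i$ is selected, which has probability $(1-\delta)^N$. So the expected value of $\lambda\bv{\forall n\ \ A\notin\dU_n}$ is at most
\[1-\lambda(s_\bF)+(1-\delta)^N\lambda(s_\bF)<2\delta.\]
The sum of the two expected values is less than $\eps$, so some $A$ is as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{groth}}]
Suppose that some $p\ne0$ forces that $St(\bA)$ has a non-trivial convergent sequence. Replacing $\bM$ by the algebra of elements below $p$, with the measure $\lambda/\lambda(p)$, we may assume that $p=1$. Fix names such that it is forced that $\dU_n\to\dU$ and that the $\dU_n$ are pairwise different. Put $\mu(A)=\lambda\bv{A\in\dU}$.

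Applying Lemma \ref{catch} to $(\dU_n)_{n\ge k}$, we find for each $k\in\omega$ an element $A_k\in\bA$ with
\[\mu(A_k)+\lambda\bv{\forall n\ge k\ \ A_k\notin\dU_n}<2^{-k}/12.\]
Let $\dV_k$ be a name for the first term of $(\dU_n)_{n\ge k}$ containing $A_k$, or for $\dU_k$ if there is no such term. Put $\mu_k(A)=\lambda\bv{A\in\dV_k}$. Then $\mu_k(A_k)>5/6$. Moreover, $\Vdash_\bM\dV_k\to\dU$, so by Fact \ref{dictionary}
\begin{equation}\label{pointwise}
\mu_k(A)\longrightarrow\mu(A)\quad\text{for all }A\in\bA.
\end{equation}

Every finite join of the elements $A_k$ has $\mu$-measure less than $1/6$. By \eqref{pointwise} we can thus choose inductively $k_0<k_1<\dots$ so that $\mu_{k_j}\big(\bigvee_{i<j}A_{k_i}\big)<1/6$. The elements $B_j=A_{k_j}\setminus\bigvee_{i<j}A_{k_i}$ are pairwise disjoint and satisfy $\mu_{k_j}(B_j)>2/3$.

Consequently, if a Borel set $C\subseteq St(\bA)$ contains $B_j$ for all even $j$ and misses $B_j$ for all odd $j$, then the numbers $\mu_{k_j}(C)$ are alternately above $2/3$ and below $1/3$, so they diverge. If $\bA$ has the interpolation property, then there is a clopen set $C$ of this kind, contrary to \eqref{pointwise}. If $\bA$ has the positive Grothendieck property, then \eqref{pointwise} implies that $(\mu_k)$ converges on the open set $C=\bigcup_jB_{2j}$, again a contradiction. So condition (1) of Theorem \ref{main} holds, and with it condition (2).
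\end{proof}

The forcing $\bM_\kappa$ preserves cardinals and forces $2^\omega\ge\kappa$, and a space of weight less than $2^\omega$ contains no copy of $\beta\omega$. This gives the following.

\begin{cor}
If $\bA$ is an infinite Boolean algebra with the positive Grothendieck property and $\kappa>|\bA|$, then $\bM_\kappa$ forces that $St(\bA)$ contains neither a non-trivial convergent sequence nor a copy of $\beta\omega$.
\end{cor}

\section{An open question}

The proof of the implication (1)$\implies$(2) in Theorem \ref{main} works if $\lambda$ is only a strictly positive continuous submeasure. The count in Lemma \ref{half}, however, needs additivity.

\begin{que}
Does the implication (2)$\implies$(1) hold for every Maharam algebra, with $d_{hom}$ defined by a strictly positive continuous submeasure?
\end{que}

\end{document}
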